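\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tn}{|\!|\!|}

\title{Trees and optimal embeddings into $\ell_p$-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $1<p<\infty$ and $\frac1p+\frac1q=1$. Suppose that every weakly null tree
in the sphere of a reflexive space $X$ has a branch $C$-equivalent to the unit
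vector basis of $\ell_p$. We find the best constants with which $X$ embeds into
an $\ell_p$-sum of finite dimensional spaces. In density $\aleph_n$ they are
$C^{n+1}$ for a finite codimensional subspace and $1+2^{1/q}C^{n+1}$ for $X$
itself. Thus, for separable $X$, the constant $C^2$ of Odell and Schlumprecht
can be lowered to $C$ and no further. For each $C>1$ there is a superreflexive
example of density $\aleph_\omega$ which does not embed at all. We also show
that a separable space without $\ell_1$ which satisfies the tree hypothesis,
reflexive or not, embeds isometrically into a space with a shrinking FDD whose
normalized skipped blocks are $(C+\vp)$-equivalent to the basis of $\ell_p$.
\end{abstract}
\maketitle

\section{Introduction}

Many embedding theorems turn a coordinate free property of a Banach space into
a property of the coordinates of a larger space. A basic example is due to Odell
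and Schlumprecht \cite[Theorem 4.1]{OS1}. Let $X$ be separable and reflexive,
let $1<p<\infty$, and suppose that every weakly null tree in $S_X$ has a branch
$C$-equivalent to the unit vector basis of $\ell_p$. They proved that $X$ embeds
into an $\ell_p$-sum of finite dimensional spaces, and that some finite
codimensional subspace of $X$ does so with distortion $C^2+\vp$.

Their theorem extends work of Johnson \cite{J} on subspaces of $L_p$ and of
Kalton and Werner \cite{KW} on the almost isometric case. It has an analogue for
$c_0$, due to Kalton \cite{K}. It was later extended to different upper and
lower estimates \cite{OS2}, to asymptotic $\ell_p$ spaces \cite{OSZ}, and, for
upper estimates alone, to spaces with separable dual \cite{FOSZ,CL}. See
\cite{OS3,BL} for accounts of the subject. These extensions are isomorphic
statements about separable spaces. To our knowledge they leave open the best
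constants in the original theorem, and what remains of it without separability
or without reflexivity.

Theorem~\ref{main} settles the first two questions. Let $q$ be conjugate to $p$.
If $X$ is separable then, up to an arbitrary $\vp>0$, a finite codimensional
subspace embeds with distortion $C$, and $X$ itself embeds with distortion
$1+2^{1/q}C$. If $X$ has density $\aleph_n$, the corresponding constants are
$$C^{n+1}\qquad\text{and}\qquad 1+2^{1/q}C^{n+1}.$$
Both are optimal for all $p$, $C$ and $n$. From density $\aleph_\omega$ on, the
embedding theorem fails for every $C>1$, while it remains true for $C=1$. No
axioms beyond ZFC are used. The cardinal $\aleph_\omega$ is known to be a
threshold in problems about $c_0(\Gamma)$, namely for the complementation of its
copies \cite{ACGJM} and for its isomorphism with spaces $C(K)$ \cite{GKL,M}.
Those results suggested looking for a threshold here.

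The third question needs a different target space, since James' space satisfies
the tree hypothesis for $p=2$ and is not reflexive. Theorem~\ref{nonrefl} shows
that a separable space without $\ell_1$ satisfies the hypothesis exactly when it
embeds into a space with a shrinking finite dimensional decomposition (FDD)
whose skipped blocks behave like those of James' space. Here too the constant is
optimal.

In section~2 we encode the tree hypothesis by two functions on the space. This
is in the spirit of the renormings of Pisier \cite{P} and Causey \cite{Ca}.
Section~3 contains two decomposition results. The first uses a variant of
Johnson's blocking argument \cite{J} and the averaging argument of \cite{KW,OS1}.
The second uses Lindenstrauss' projections \cite{L}. The main theorem is proved
in section~4, where the examples rest on a coloring theorem of Todorcevic
\cite{T}. Section~5 treats nonreflexive spaces.

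\section{Games and gauges}

All spaces are real, subspaces are closed, $1<p<\infty$ and
$\frac1p+\frac1q=1$. We write $\cof(X)$ for the set of finite codimensional
subspaces of $X$. A \emph{weakly null tree} in $S_X$ is a family $(x_s)$ in
$S_X$, indexed by the nonempty finite sequences in $\N$, such that
$(x_{s^\frown n})_{n\in\N}$ is weakly null for every $s$, including
$s=\emptyset$. Its \emph{branches} are the sequences
$(x_{(n_1,\dots,n_i)})_{i=1}^\infty$. Up to relabeling these are the trees of
\cite{OS1}.

For a finite or infinite normalized sequence $b=(x_i)$, let
$A(b),B(b)\in[1,\infty]$ be the least constants for which
$$A(b)^{-1}\|a\|_p\le\Big\|\sum a_ix_i\Big\|\le B(b)\|a\|_p$$
for all finitely supported $a=(a_i)$. As in \cite{OS1}, $b$ is
\emph{$C$-equivalent} to the unit vector basis of $\ell_p$ if $A(b)B(b)\le C$.
We put
$$\tau_p(X)=\sup_{\cT}\ \inf_{b}\ A(b)B(b),$$
where $\cT$ runs through the weakly null trees in $S_X$ and $b$ through the
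branches of $\cT$.

Let $d_p(X)$ be the infimum of the distortions $\|T\|\,\|T^{-1}\|$ of the
embeddings $T$ of $X$ into spaces $Z=(\oplus_{i\in I}F_i)_p$, where $I$ is any
set and the $F_i$ are finite dimensional. If there is no such embedding then
$d_p(X)=\infty$. Let
$$d_p^{\cof}(X)=\inf\{d_p(Y):Y\in\cof(X)\}.$$
For $J\subset I$ we denote by $P_J$ the coordinate projection of $Z$, and we put
$Q_J=\Id-P_J$. If $z\in Z$ and $(z_\nu)$ is a bounded weakly null net in $Z$,
then
\begin{equation}\label{mp}
\|z+z_\nu\|^p=\|z\|^p+\|z_\nu\|^p+o(1).
\end{equation}

\begin{defin}
Let $A,B\ge1$. A space $X$ is \emph{$(A,B)$-gauged} if there are functions
$\phi,\psi:X\to[0,\infty)$, Lipschitz on bounded sets, with the following two
properties. First,
\begin{equation}\label{size}
A^{-p}\|x\|^p\le\phi(x)\le\|x\|^p\le\psi(x)\le B^p\|x\|^p\qquad(x\in X).
\end{equation}
Second, for all $x\in X$ and $\eta>0$ there is $Y\in\cof(X)$ such that every
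$y\in Y$ satisfies
\begin{equation}\label{step}
\phi(x+y)\ge\phi(x)+A^{-p}\|y\|^p-\eta,\qquad
\psi(x+y)\le\psi(x)+B^p\|y\|^p+\eta .
\end{equation}
\end{defin}

This property passes to subspaces. For $Y\in\cof(X)$ the function
$\dist(\cdot,Y)$ is weakly continuous. Together with the Lipschitz condition this
gives the following form of \eqref{step}. Given $\eta,R>0$ and a compact set
$K\subset X$, there is a weak neighborhood $V$ of $0$ such that \eqref{step}
holds for all $x\in K$ and $y\in V\cap RB_X$.

We use gauges by telescoping. Let $w_0=0,w_1,\dots,w_m\in X$. Suppose that for
$2\le i\le m$ the pair $x=w_{i-1}$, $y=w_i-w_{i-1}$ satisfies \eqref{step}, with
errors whose sum is at most $\eta$. Applying \eqref{size} to $w_1$ and $w_m$ we
obtain
\begin{equation}\label{tele}
A^{-p}\sum_{i=1}^m\|w_i-w_{i-1}\|^p-\eta\le\|w_m\|^p
\le B^p\sum_{i=1}^m\|w_i-w_{i-1}\|^p+\eta .
\end{equation}

\begin{prop}\label{gauge}
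Let $X$ be infinite dimensional, and either reflexive, or separable and not
containing $\ell_1$. If $\tau_p(X)<C$, then some $Y\in\cof(X)$ is $(A,B)$-gauged
with $AB<C$.
\end{prop}

\begin{proof}
In both cases each point in the weak closure of a bounded subset of $X$ is the
weak limit of a sequence from that subset. This follows from the
Eberlein--\v Smulian theorem in the first case and from \cite{BFT,R} in the
second. In particular there are weakly null trees in $S_X$.

Put $A_0=\sup_\cT\inf_bA(b)$ and $B_0=\sup_\cT\inf_bB(b)$. We first show that
\begin{equation}\label{graft}
A_0B_0\le\tau_p(X).
\end{equation}
Let $0<a<A_0$ and $0<a'<B_0$. Choose weakly null trees $\cT$ and $\cT'$ with
$A(b)>a$ on all branches of $\cT$ and $B(b)>a'$ on all branches of $\cT'$. Every
branch of $\cT$ has a shortest nonempty initial segment $s$ with $A(s)>a$.
Replace the part of $\cT$ above each such segment by a copy of $\cT'$. The new
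tree is weakly null, and all its branches satisfy $A(b)B(b)>aa'$. This proves
\eqref{graft}.

Choose $A_0<A_1<A$ and $B_0<B_1<B$ with $AB<C$. Call a finite sequence $s$ in
$S_X$ \emph{$A_1$-bad} if there is a weakly null tree all of whose branches
satisfy $A(s^\frown b)>A_1$. Define \emph{$B_1$-bad} similarly, and call $s$
\emph{good} if it is neither. The empty sequence is good, and a nonempty good $s$
has $A(s)\le A_1$ and $B(s)\le B_1$.

If $(x_k)\subset S_X$ is weakly null and every $s^\frown x_k$ is $A_1$-bad, then
joining the corresponding trees shows that $s$ is $A_1$-bad. The same holds for
$B_1$. So for good $s$, the origin is not in the weak closure of the set of
$x\in S_X$ for which $s^\frown x$ is not good. Hence there is $Y_s\in\cof(X)$
such that $s^\frown x$ is good for all $x\in S_{Y_s}$. We take $Y=Y_\emptyset$.

A \emph{strategy} is a map $\sigma$ from the finite sequences in $Y$ to
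$\cof(Y)$. A \emph{$\sigma$-play} is a sequence $(y_i)_{i=1}^m$, $m\ge0$, with
$y_i\in\sigma(y_1,\dots,y_{i-1})$ for all $i$. For a play we write $y=\sum y_i$
and $t=\sum\|y_i\|^p$. Two strategies can be intersected pointwise, and a play
for the intersection is a play for both.

Let $x\in Y$. Form $s$ from $(x,y_1,\dots,y_m)$ by deleting zeros and
normalizing. Put $\sigma_x(y_1,\dots,y_m)=Y\cap Y_s$ if $s$ is good, and let this
value be $Y$ otherwise. Then every $\sigma_x$-play satisfies
\begin{equation}\label{play}
A_1^{-p}(\|x\|^p+t)\le\|x+y\|^p\le B_1^p(\|x\|^p+t).
\end{equation}
Define
$$\phi(x)=\sup_\sigma\inf_{\sigma\text{-plays}}\big(\|x+y\|^p-A^{-p}t\big),\qquad
\psi(x)=\inf_\sigma\sup_{\sigma\text{-plays}}\big(\|x+y\|^p-B^pt\big).$$
The empty play and \eqref{play} give \eqref{size}. To get \eqref{step}, choose
$\sigma$ within $\eta$ of optimal for both $\phi(x)$ and $\psi(x)$. For
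$y_1\in\sigma(\emptyset)$, use the strategy $s\mapsto\sigma(y_1{}^\frown s)$ at
the point $x+y_1$.

It remains to check the Lipschitz condition. Let $\|x\|,\|x'\|\le R$, let
$\sigma$ be a strategy, and consider a play for $\sigma\cap\sigma_{x'}$. Since
$A_1<A$ and $B_1<B$, \eqref{play} gives a number $t_0=t_0(R)$ such that $t\ge t_0$
implies
$$\|x'+y\|^p-A^{-p}t\ge R^p\ge\phi(x),\qquad \|x'+y\|^p-B^pt\le0\le\psi(x).$$
If $t\le t_0$, then \eqref{play} bounds $\|x'+y\|$. In that case $\|x'+y\|^p$ and
$\|x+y\|^p$ differ by at most $K\|x-x'\|$, where $K=K(R)$. Optimizing over
$\sigma$ yields $\phi(x')\ge\phi(x)-K\|x-x'\|$ and
$\psi(x')\le\psi(x)+K\|x-x'\|$. The roles of $x$ and $x'$ can be exchanged.
\end{proof}

\section{Two decomposition results}

The first result applies to the whole of a gauged space. This is important,
because we shall apply it to uncountably many summands at once.

\begin{prop}\label{sep}
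If $X$ is separable, reflexive and $(A,B)$-gauged, then $d_p(X)\le AB$.
\end{prop}

\begin{proof}
Regard $X$ as a subspace of $C[0,1]$. Let $P_k$ be the partial sum projections of
a monotone basis of $C[0,1]$, with $P_0=0$. Fix $\vp>0$ and positive numbers
$\eta_j$ with small sum $\eta$.

We construct integers $0=n_0<n_1<\cdots$, finite sets $\cN_j\subset B_X$ and weak
neighborhoods $X=U_0\supset U_1\supset\cdots$ of $0$. At stage $j$ choose, for
each $w\in B_X$, an integer $k_j(w)>n_{j-1}$ with $\|w-P_{k_j(w)}w\|<\eta_j$.
Then choose a convex, symmetric, weakly open neighborhood $V_j(w)\subset U_{j-1}$
of $0$ such that
\begin{itemize}
\item $\|w-P_{k_j(w)}x\|<\eta_j$ for all $x\in w+V_j(w)$;
\item \eqref{step} holds at $w$, with error $\eta_j$, for all
$y\in2V_j(w)\cap2B_X$.
\end{itemize}
By weak compactness there is a finite set $\cN_j$ such that the sets $w+V_j(w)$,
$w\in\cN_j$, cover $B_X$. Put $n_j=\max_{w\in\cN_j}k_j(w)$ and
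$U_j=\bigcap_{w\in\cN_j}V_j(w)$.

Fix $x\in S_X$. Choose $w_j\in\cN_j$ with $x\in w_j+V_j(w_j)$, and put
$k_j=k_j(w_j)$, $k_0=0$ and $w_0=0$. Then $n_{j-1}<k_j\le n_j$ and
$\|w_j-P_{k_j}x\|<\eta_j$, so $w_j\to x$. For $l>j\ge1$ we have
$$w_l-w_j=(w_l-x)+(x-w_j)\in U_j+V_j(w_j)\subset2V_j(w_j).$$
Thus \eqref{tele} applies along every subsequence of $(w_j)$. For
$L=\{j_1<j_2<\cdots\}\subset\N$ put $j_0=0$ and
$$\rho(L)=\Big(\sum_{i\ge1}\|(P_{k_{j_i}}-P_{k_{j_{i-1}}})x\|^p\Big)^{1/p}.$$
This differs by at most $2\eta$ from
$(\sum_i\|w_{j_i}-w_{j_{i-1}}\|^p)^{1/p}$. So, if $\eta$ is small enough in terms
of $A$, $B$ and $\vp$,
\begin{equation}\label{rho}
B^{-1}-\vp\le\rho(L)\le A+\vp\qquad\text{for every infinite }L.
\end{equation}

The cuts $k_j$ depend on $x$. We replace them by the fixed cuts $n_j$ and
average. Put $b_j=\|(P_{n_j}-P_{k_j})x\|$. Since
$P_{n_j}-P_{k_j}=P_{n_j}(P_{k_{j+1}}-P_{k_j})$, monotonicity gives
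$\sum_jb_j^p\le\rho(\N)^p\le(A+\vp)^p$. Let $M\in\N$. For $1\le r\le M$ write
$L_r=\{r,r+M,r+2M,\dots\}=\{j_1<j_2<\cdots\}$ and define
$$T_rx=\big((P_{n_{j_i}}-P_{n_{j_{i-1}}})x\big)_{i\ge1}.$$
This is a linear map from $X$ into an $\ell_p$-sum of finite dimensional
subspaces of $C[0,1]$, and for our fixed $x$,
$$\big|\,\|T_rx\|-\rho(L_r)\big|\le2\Big(\sum_{j\in L_r}b_j^p\Big)^{1/p}.$$
Let $Tx=M^{-1/p}(T_rx)_{r=1}^M$, with values in the $\ell_p$-sum of these $M$
spaces. The sets $L_r$ are disjoint, so $\|Tx\|$ is within $2M^{-1/p}(A+\vp)$ of
$(\frac1M\sum_r\rho(L_r)^p)^{1/p}$. Now use \eqref{rho}, and take $\vp$ small and
$M$ large.
\end{proof}

\begin{prop}\label{long}
Let $X$ be reflexive and $(A,B)$-gauged, of uncountable density $\kappa$, and let
$\Psi\subset X^*$ be countable. Then $X$ is the closed span of subspaces
$X_\alpha$, $\alpha<\kappa$, such that $X_\alpha$ has density at most
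$|\alpha|+\aleph_0$, the members of $\Psi$ vanish on $X_\alpha$ for $\alpha\ge1$,
and
$$A^{-1}\Big(\sum\|x_\alpha\|^p\Big)^{1/p}\le\Big\|\sum x_\alpha\Big\|
\le B\Big(\sum\|x_\alpha\|^p\Big)^{1/p}$$
for all finite sums with $x_\alpha\in X_\alpha$. In particular
$d_p(X)\le AB\sup_\alpha d_p(X_\alpha)$.
\end{prop}

\begin{proof}
For $x\in X$ choose a countable set $\Phi(x)\subset B_{X^*}$ which contains a
functional norming $x$, and on whose common kernel \eqref{step} holds with
$\eta=0$. For $f\in X^*$ choose $\xi(f)\in B_X$ norming $f$. We take
$\Phi(0)=\{0\}$ and $\xi(0)=0$.

By recursion choose increasing chains of $\mathbb Q$-linear subspaces
$\Delta_\alpha\subset X$ and $\Delta^*_\alpha\subset X^*$, $\alpha<\kappa$, with
the following properties. The chains start from $\{0\}$, are continuous at limit
ordinals, and have cardinality at most $|\alpha|+\aleph_0$ at stage $\alpha$. The
union of the $\Delta_\alpha$ is dense in $X$, and $\Psi\subset\Delta_1^*$.
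Finally, $\Phi(x)\subset\Delta_\alpha^*$ for $x\in\Delta_\alpha$, and
$\xi(f)\in\Delta_\alpha$ for $f\in\Delta_\alpha^*$.

Put $M_\alpha=\overline{\Delta_\alpha}$ and
$N_\alpha=(\Delta_\alpha^*)_\perp$. For $x\in M_\alpha$ and $y\in N_\alpha$ we
have $\|x\|\le\|x+y\|$, so the sum $M_\alpha+N_\alpha$ is direct and closed. By
reflexivity, a functional vanishing on $N_\alpha$ lies in the norm closure of
$\Delta_\alpha^*$, and is therefore normed by $M_\alpha$. Hence
$X=M_\alpha\oplus N_\alpha$.

Let $X_\alpha=M_{\alpha+1}\cap N_\alpha$. Then
$M_{\alpha+1}=M_\alpha\oplus X_\alpha$, and by induction $M_\alpha$ is the closed
span of the $X_\beta$ with $\beta<\alpha$. By continuity of the gauges,
\eqref{step} holds with $\eta=0$ for all $x\in M_\alpha$ and $y\in N_\alpha$. The
required estimates follow from \eqref{tele}, adding the $x_\alpha$ in increasing
order of $\alpha$.
\end{proof}

\section{Subspaces of $(\oplus_{i\in I}F_i)_p$}

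For an infinite cardinal $\kappa$ and $C\ge1$ put
$$D(\kappa,C)=
\begin{cases}
C^{n+1}&\text{if }\kappa=\aleph_n,\ n<\omega,\\
1&\text{if }\kappa\ge\aleph_\omega\text{ and }C=1,\\
\infty&\text{if }\kappa\ge\aleph_\omega\text{ and }C>1.
\end{cases}$$

\begin{thm}\label{main}
Let $\kappa$ be an infinite cardinal, $1\le C<\infty$ and $D=D(\kappa,C)$.
\begin{enumerate}
\item[a)] Every reflexive space $X$ of density $\kappa$ with $\tau_p(X)\le C$
satisfies
$$d_p^{\cof}(X)\le D\qquad\text{and}\qquad d_p(X)\le1+2^{1/q}D .$$
\item[b)] There is a superreflexive space $X$ of density $\kappa$ with
$\tau_p(X)\le C$ for which both inequalities are equalities.
\end{enumerate}
\end{thm}

\begin{remark}
A gliding hump argument gives $\tau_p(X)\le d_p^{\cof}(X)^2$. So a space of
density less than $\aleph_\omega$ embeds into an $\ell_p$-sum of finite
dimensional spaces if and only if it is reflexive and $\tau_p(X)<\infty$. By b)
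this characterization fails in every density $\kappa\ge\aleph_\omega$.

Odell and Schlumprecht pointed out that their $C^2$ would become $C$ if the upper
and lower constants of the branch could be chosen independently of the tree.
Inequality \eqref{graft} shows that this can always be done, up to $\vp$.
\end{remark}

The next lemma passes from a finite codimensional subspace to the whole space.

\begin{lem}\label{whole}
If $X$ is reflexive, then $d_p(X)\le1+2^{1/q}d_p^{\cof}(X)$.
\end{lem}

\begin{proof}
Let $Y\in\cof(X)$ and let $T:Y\to Z=(\oplus_{i\in I}F_i)_p$ satisfy
$d^{-1}\|y\|\le\|Ty\|\le\|y\|$. Extend $T$ to a bounded operator on $X$. Along a
weakly null net the distance to $Y$ tends to $0$, so these two inequalities hold
along such a net up to $o(1)$. Fix $\rho>2^{1/q}$ and $\vp\in(0,1)$.

First we show that $\|Q_JT\|\le\rho$ for some finite $J\subset I$. Otherwise there
are disjoint finite sets $I_k$ and vectors $x_k\in B_X$ with
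$\|P_{I_k}Tx_k\|>\rho$. We may assume that $x_k\to x$ weakly. Then $y_k=x_k-x$ is
weakly null and $\liminf\|Ty_k\|\ge\rho$. By \eqref{mp},
$$2\rho^p\le\liminf_k\,\liminf_l\|Ty_k-Ty_l\|^p
\le\sup_{k,l}\|y_k-y_l\|^p\le2^p,$$
which contradicts $\rho>2^{1/q}$. Fix such a set $J$.

Next we show that there is a finite set $\Phi\subset B_{X^*}$ with
\begin{equation}\label{head}
(1-\vp)\|x\|\le\max_{f\in\Phi}|f(x)|+d\,\|Q_JTx\|\qquad(x\in X).
\end{equation}
Otherwise choose $x_\Phi\in S_X$ violating \eqref{head} for each $\Phi$, order the
sets $\Phi$ by inclusion, and pass to a subnet converging weakly to some $x$. Then
$\|x\|\le\max_{f\in\Phi}|f(x_\Phi)|+o(1)$. Since $P_J$ has finite rank,
\eqref{mp} gives
$$\|x_\Phi-x\|\le d\,\|Q_JT(x_\Phi-x)\|+o(1)\le d\,\|Q_JTx_\Phi\|+o(1).$$
Adding these estimates gives $1\le1-\vp+o(1)$, which is impossible.

Put $h(x)=\max_{f\in\Phi}|f(x)|$ and $g(x)=\rho^{-1}\|Q_JTx\|$. Both are at most
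$\|x\|$. Define $S:X\to\ell_\infty(\Phi)\oplus_pZ$ by
$$Sx=\big((f(x))_{f\in\Phi},\ (d\rho)^{1/p}\rho^{-1}Q_JTx\big).$$
Then $\|Sx\|^p=h(x)^p+d\rho\,g(x)^p\le(1+d\rho)\|x\|^p$. By \eqref{head} and
H\"older's inequality,
$$(1-\vp)\|x\|\le h(x)+d\rho\,g(x)\le(1+d\rho)^{1/q}\|Sx\|.$$
So $S$ has distortion at most $(1+d\rho)/(1-\vp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
By Lemma~\ref{whole} it suffices to estimate $d_p^{\cof}(X)$.
Propositions~\ref{sep} and~\ref{long} show, by induction on $n$, that a reflexive
$(A,B)$-gauged space $Y$ of density at most $\aleph_n$ has
$d_p(Y)\le(AB)^{n+1}$. With Proposition~\ref{gauge} this settles the case
$\kappa<\aleph_\omega$.

There remains the case $\kappa\ge\aleph_\omega$, $C=1$. Choose
$(A_k,B_k)$-gauged subspaces $Y_k\in\cof(X)$ with $A_kB_k\to1$, and let
$Y_\infty=\bigcap_kY_k$. Every subspace $W$ of $Y_\infty$ has $d_p(W)=1$. Indeed,
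$W$ is $(A_k,B_k)$-gauged for each $k$. So Propositions~\ref{sep} and~\ref{long},
with transfinite induction on the density of $W$, give $d_p(W)\le A_kB_k$ for
each $k$. Now apply Proposition~\ref{long} to $Y_k$, with a countable set $\Psi$
whose common kernel in $Y_k$ is $Y_\infty$. The first summand is separable and
the others lie in $Y_\infty$. Hence $d_p(Y_k)\le(A_kB_k)^2\to1$.
\end{proof}

We turn to the examples. Fix $1<r<p$. We write $(e_\gamma)$ for the unit vectors
of $c_{00}(\Gamma)$ and $1_Sx$ for the restriction of $x$ to $S$.

\begin{defin}
A lattice norm on $c_{00}(\Gamma)$ is \emph{$C$-admissible} if it satisfies the
following conditions.
\begin{enumerate}
\item[(i)] It is $r$-convex with constant $1$. It satisfies
$\|x+y\|^p\ge\|x\|^p+\|y\|^p$ for disjointly supported $x,y$. It equals the
$\ell_p$-norm on vectors with at most two nonzero coordinates.
\item[(ii)] There is a family $\cH$ of finite subsets of $\Gamma$, with
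$\emptyset\in\cH$, such that every finite subset of $\Gamma$ lies in a member of
$\cH$, and
$$\|x\|^p\le C^p\sum_{i=1}^l\|1_{H_i\setminus H_{i-1}}x\|^p$$
whenever $\emptyset=H_0\subseteq H_1\subseteq\dots\subseteq H_l$ are in $\cH$ and
$x$ is supported in $H_l$.
\end{enumerate}
\end{defin}

Let $\Gamma_0$ be a singleton and $\Gamma_{k+1}=\omega_k\times\Gamma_k$, so that
$|\Gamma_{k+1}|=\aleph_k$. We need two results on partitions of pairs.
\begin{itemize}
\item (Todorcevic \cite{T}.) If $\lambda$ is the successor of an infinite regular
cardinal, then there is a map $[\lambda]^2\to\lambda$ which takes every value on
$[\Lambda]^2$ whenever $\Lambda\subset\lambda$ has cardinality $\lambda$.
\item (Erd\H os--Dushnik--Miller \cite{DM}.) A graph on an infinite cardinal
$\lambda$ has an independent set of cardinality $\lambda$ or an infinite complete
subgraph.
\end{itemize}
Together they give, for each $k$, a map $\pi$ from $[\omega_k]^2$ to the nonempty
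finite subsets of $\Gamma_k$ with this property:
\begin{equation}\label{color}
\begin{gathered}
\text{if $\Lambda\subset\omega_k$, $|\Lambda|=\aleph_k$, and $G\subset\Gamma_k$ is
finite and nonempty,}\\
\text{then $\pi\equiv G$ on $[\Lambda']^2$ for some infinite
$\Lambda'\subset\Lambda$.}
\end{gathered}
\end{equation}
For $k=0$ the constant map works. For $k\ge1$ compose Todorcevic's map with a
surjection onto the nonempty finite subsets of $\Gamma_k$, and consider the graph
of the pairs in $\Lambda$ with color $G$.

\begin{lem}\label{model}
Let $1\le c<C$ and $k\ge0$. There are a $C$-admissible norm on $c_{00}(\Gamma_k)$
and an integer $m$ such that the following holds.
\begin{enumerate}
\item[(iii)] For every map $\Theta$ from $\Gamma_k$ to its finite subsets, there
are distinct $\gamma_1,\dots,\gamma_m\in\Gamma_k$ with
$\gamma_j\notin\Theta(\gamma_i)$ for $i<j$ and
$\|\sum_{j=1}^me_{\gamma_j}\|\ge c^km^{1/p}$.
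\end{enumerate}
If $k\ge1$, the $\gamma_j$ can be chosen outside any given finite set.
\end{lem}

\begin{proof}
Choose $N\in\N$ so large that
$$\theta:=cN^{1/p-1/r}\le\min\{1/2,\ 1-c/C\}.$$
For $k=0$ take the absolute value and $m=1$. Suppose that $\|\cdot\|$, $\cH$ and
$m$ have been found for $\Gamma_k$, and let $\pi$ satisfy \eqref{color}. Call
$\{\alpha\}\times\Gamma_k$ the \emph{row} $\alpha$ of $\Gamma_{k+1}$, and write
$x_\alpha\in c_{00}(\Gamma_k)$ for the restriction of $x$ to it. A \emph{box} is
a set $F\times G$ with $F\subset\omega_k$, $|F|=N$ and $\pi\equiv G$ on $[F]^2$.
For $x\in c_{00}(\Gamma_{k+1})$ put
\begin{align*}
\nu(x)&=\max\Big\{\sup_\alpha\|x_\alpha\|,\ \
\theta\sup_{F\times G\text{ a box}}
\Big(\sum_{\alpha\in F}\|1_Gx_\alpha\|^r\Big)^{1/r}\Big\},\\
\tn x\tn&=\sup\Big\{\Big(\sum_j\nu(1_{S_j}x)^p\Big)^{1/p}:
S_1,S_2,\dots\text{ pairwise disjoint}\Big\}.
\end{align*}

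\emph{Condition} (i). Suprema, and $\ell_r$- or $\ell_p$-sums, of $r$-convex
lattice seminorms are $r$-convex. The estimate for disjoint vectors is built into
the definition. If $x$ has at most two nonzero coordinates, then
$\nu(x)\le\|x\|_p$ because $\theta\le1/2$, and hence $\tn x\tn=\|x\|_p$. Note also
that $\tn x\tn^p\ge\sum_\alpha\|x_\alpha\|^p$ for all $x$.

\emph{Condition} (ii). Let $\cH'$ consist of the sets $F'\times H$, where
$F'\subset\omega_k$ is finite and $H\in\cH$ contains $\pi(\{\alpha,\beta\})$ for
all distinct $\alpha,\beta\in F'$. Every finite subset of $\Gamma_{k+1}$ lies in
such a set. Let $\emptyset=R_0\subseteq\dots\subseteq R_l$ be in $\cH'$, let $x$
be supported in $R_l$, and put
$$x^i=1_{R_i\setminus R_{i-1}}x,\qquad t^p=\sum_i\tn x^i\tn^p .$$
The traces of the $R_i$ on any one row form a chain in $\cH$. So
$\|x_\alpha\|\le Ct$ for all $\alpha$.

Let $F\times G$ be a box. Call $\alpha\in F$ \emph{split} if some $R_i$ meets the
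row $\alpha$ without containing $\{\alpha\}\times G$. Such an $R_i$ meets no other
row $\beta\in F$, since $\pi(\{\alpha,\beta\})=G$. As the $R_i$ form a chain, at
most one $\alpha\in F$ is split. For every other $\alpha\in F$, either
$x_\alpha=0$ or $\{\alpha\}\times G$ lies in a single set
$R_i\setminus R_{i-1}$. Therefore
$$\sum_{\alpha\in F\text{ not split}}\|1_Gx_\alpha\|^p
\le\sum_i\sum_\alpha\|x_\alpha^i\|^p\le t^p .$$
By H\"older's inequality and the choice of $\theta$,
$$\theta\Big(\sum_{\alpha\in F}\|1_Gx_\alpha\|^r\Big)^{1/r}
\le\theta N^{1/r-1/p}t+\theta Ct=(c+\theta C)t\le Ct .$$
We have shown that $\nu(x)^p\le C^p\sum_i\tn x^i\tn^p$. Apply this to the vectors
$1_{S_j}x$, sum over $j$, and use the lower estimate in (i). This gives
$\tn x\tn^p\le C^p\sum_i\tn x^i\tn^p$.

\emph{Condition} (iii). Let $\Theta$ be given on $\Gamma_{k+1}$. For each
$\alpha$ apply the induction hypothesis to the map
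$\gamma\mapsto\{\gamma':(\alpha,\gamma')\in\Theta(\alpha,\gamma)\}$. Since
$\aleph_k$ is regular and exceeds $|\Gamma_k^m|$, the same tuple
$(\gamma_1,\dots,\gamma_m)$ is obtained for all $\alpha$ in a set $\Lambda$ of
cardinality $\aleph_k$. Put $G=\{\gamma_1,\dots,\gamma_m\}$ and take $\Lambda'$
from \eqref{color}. Choose distinct $\alpha_1,\dots,\alpha_N\in\Lambda'$
successively, so that the row $\alpha_j$ misses the given finite set and all the
sets $\Theta(\alpha_i,\gamma)$ with $i<j$ and $\gamma\in G$. The $Nm$ points
$(\alpha_i,\gamma_j)$, ordered lexicographically by $(i,j)$, satisfy the
condition on $\Theta$. They form a box, so the sum of their unit vectors has norm
at least $\theta N^{1/r}c^km^{1/p}=c^{k+1}(Nm)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)]
Let $E$ be the $\ell_p$-sum of $\ell_p(\kappa)$ and of the completions of the
spaces in Lemma~\ref{model}, taken for all rational $c\in[1,C)$ and all $k\ge1$
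with $\aleph_{k-1}\le\kappa$. If $C=1$ this means $E=\ell_p(\kappa)$. Let $\Gamma$
be the disjoint union of the index sets. Then $|\Gamma|=\kappa$ and the norm of
$E$ is $C$-admissible. For $\cH$ take the finite sets whose trace on each summand
belongs to the family of that summand, using all finite sets for
$\ell_p(\kappa)$. An $r$-convex Banach lattice with a lower $p$-estimate is
superreflexive \cite[\S1.f]{LT}, so $E$ is superreflexive. In particular, for a
finite rank operator $K$ on $E$ and $\eta>0$, only finitely many $\gamma$ have
$\|Ke_\gamma\|\ge\eta$.

Call $(b,g)\in\R\times B_{E^*}$ \emph{allowed} if
$|b-2^{1/q}g(e_\gamma)|\le1$ for all $\gamma\in\Gamma$. Let $X=\R\oplus E$ with
the norm
$$\|(a,x)\|=\sup\{|ab+g(x)|:(b,g)\text{ allowed}\}.$$
Since $\|e_\gamma-e_{\gamma'}\|\le2^{1/p}$, for each $g\in B_{E^*}$ the numbers
$2^{1/q}g(e_\gamma)$ lie in an interval of length $2$. So $(b,g)$ is allowed for
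some $b$, and $X$ contains $E$ isometrically as a hyperplane. Moreover $(1,g)$ is
allowed for every positive $g\in B_{E^*}$. Thus
\begin{equation}\label{extra}
\|(1,-2^{1/q}e_\gamma)\|\le1\quad(\gamma\in\Gamma),\qquad
\|(1,x)\|\ge1+\|x\|\quad(0\le x\in E).
\end{equation}

Given a weakly null tree in $S_X$, we can choose inductively a branch and a chain
$\emptyset=H_0\subseteq H_1\subseteq\cdots$ in $\cH$, so that the $i$-th vector of
the branch is as close as we please to a normalized vector of $E$ supported in
$H_i\setminus H_{i-1}$. By (i) and (ii), $\tau_p(X)\le C$.

\begin{claim}
Let $T:E\to Z=(\oplus_{i\in I}F_i)_p$ be bounded and let $K$ be a finite rank
operator on $E$. Let $z_0\in Z$, $D'<D$ and $\delta>0$. Then there is a finite set
$S\subset\Gamma$ such that $x=|S|^{-1/p}\sum_{\gamma\in S}e_\gamma$ satisfies
$$\|x\|\ge D',\qquad\|z_0+Tx\|\le\max_{\gamma\in S}\|z_0-Te_\gamma\|+\delta,
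\qquad\sum_{\gamma\in S}\|Ke_\gamma\|\le\delta .$$
\end{claim}

To prove this, work in a summand with $c^k\ge D'$, and let $m$ be its integer. If
$C=1$, work in $\ell_p(\kappa)$ with $m=1$. Let $\eta>0$ be small in terms of $m$
and $\delta$. Choose finite sets $J_0,J_\gamma\subset I$ with
$\|Q_{J_0}z_0\|<\eta$ and $\|Q_{J_\gamma}Te_\gamma\|<\eta$. Let $\Theta(\gamma)$
be the finite set of indices $\gamma'$ of the summand with
$\|P_{J_\gamma}Te_{\gamma'}\|\ge\eta$. Take $S=\{\gamma_1,\dots,\gamma_m\}$ as in
(iii), avoiding the finitely many $\gamma$ with $\|P_{J_0}Te_\gamma\|\ge\eta$ or
$\|Ke_\gamma\|\ge\eta$.

Let $z_0'=P_{J_0}z_0$, and let $z_j'$ be the restriction of $Te_{\gamma_j}$ to
$J_{\gamma_j}\setminus(J_0\cup\bigcup_{i<j}J_{\gamma_i})$. These vectors are
disjointly supported, and they are within $(m+1)\eta$ of
$z_0,Te_{\gamma_1},\dots,Te_{\gamma_m}$ respectively. Since
$$\Big\|z_0'+m^{-1/p}\sum_{j=1}^mz_j'\Big\|^p=\frac1m\sum_{j=1}^m\|z_0'-z_j'\|^p,$$
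the claim follows.

Now let $Y\in\cof(X)$ and let $U:Y\to Z$ satisfy $\|y\|\le\|Uy\|\le d\|y\|$. Let
$P$ be a projection of $X$ onto $Y$. Apply the claim with $T=UP|_E$,
$K=(\Id-P)|_E$ and $z_0=0$. We get
$$D'-\delta\le\|Px\|\le\|Tx\|\le d(1+\delta)+\delta .$$
Hence $d\ge D$, and so $d_p^{\cof}(X)\ge D$.

If $Y=X$, apply the claim instead with $z_0=U(1,0)$, $Tx=2^{1/q}U(0,x)$ and
$K=0$. By \eqref{extra},
$$1+2^{1/q}D'\le\|z_0+Tx\|\le\max_{\gamma\in S}\|U(1,-2^{1/q}e_\gamma)\|+\delta
\le d+\delta .$$
Hence $d_p(X)\ge1+2^{1/q}D$. Part a) gives the reverse inequalities.
\end{proof}

\section{Nonreflexive spaces and skipped blocks}

A sequence $(z_i)$ is a \emph{skipped block sequence} of an FDD $(G_j)$ if there
are integers $1=k_0<k_1<\cdots$ with $z_i\in\oplus_{k_{i-1}<j<k_i}G_j$ for all
$i$.

\begin{thm}\label{nonrefl}
Let $X$ be a separable infinite dimensional space not containing $\ell_1$, and let
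$\tau_p(X)<C$. Then $X$ is isometric to a subspace of a space $W$ with a shrinking
FDD, all of whose normalized skipped block sequences are $C$-equivalent to the
unit vector basis of $\ell_p$. Moreover $W/X$ is reflexive.
\end{thm}

\begin{remark}
Conversely, a subspace $X$ of such a space $W$ does not contain $\ell_1$, and a
gliding hump argument gives $\tau_p(X)\le C$. So $\tau_p(X)$ is exactly the
infimum of the possible constants. The assumption on $\ell_1$ cannot be dropped,
since the sphere of $\ell_1$ contains no weakly null tree.
\end{remark}

We use the following case of a theorem of Freeman, Odell, Schlumprecht and Zs\'ak
\cite[Theorem 1.1]{FOSZ}, in the form given in
\cite[Theorem 4.1 and Proposition 3.3]{CL}.

\begin{thm}[\cite{FOSZ,CL}]\label{upper}
Let $Y$ be separable. Consider the game in which, in round $i$, Player I chooses a
weak neighborhood $U_i$ of $0$ and Player II chooses $y_i\in U_i\cap B_Y$. Suppose
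that for some $c$ Player I can force $\|\sum a_iy_i\|\le c\|a\|_p$ for all $a$.
Then $Y$ embeds into a space $Z$ with a shrinking FDD such that
$\|\sum z_i\|\le(\sum\|z_i\|^p)^{1/p}$ for all finite block sequences $(z_i)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{nonrefl}]
By Proposition~\ref{gauge} there is an $(A,B)$-gauged $Y\in\cof(X)$ with $AB<C$.
Let $\phi,\psi$ be its gauges and fix a small $\delta>0$.

\smallskip\noindent\emph{Step 1: coordinates.}
In round $i$ of the above game Player I can choose a symmetric convex $U_i$ so
that \eqref{step} holds, with error $2^{-i}$, for all $y\in U_i\cap B_Y$ and all
$x$ in the compact set $\{\sum_{j<i}a_jy_j:\|a\|_p\le1\}$. By \eqref{tele} he
wins with $c=(B^p+1)^{1/p}$. So we may assume that $Y$ is an isomorphic subspace
of a space $Z$ as in Theorem~\ref{upper}. Let $(E_n)$ be the FDD of $Z$, let $P_n$
be its partial sum projections, and let $Z_0$ be the linear span of the $E_n$.

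We may assume that $Y\cap Z_0$ is dense in $Y$. Indeed, take a biorthogonal system
$(y_i,f_i)$ in $Y\times Z^*$ such that the $y_i$ span a dense subspace of $Y$.
Choose $z_i\in Z_0$ with $\sum\|f_i\|\,\|z_i-y_i\|<1$, and move $Y$ by the
automorphism $\Id+\sum f_i\otimes(z_i-y_i)$. We then renorm $Z$ so that it
contains $Y$ isometrically. The upper $\ell_p$ estimate survives, with some
constant.

Let $Y_n=Y\cap P_nZ$. For each $n$ the set $P_nB_Y$ is a bounded neighborhood of
$0$ in the finite dimensional space $P_nY$. So for large $n'$ it is contained in
$P_nB_{Y_{n'}}+\frac12P_nB_Y$, and hence, by iteration, in $2P_nB_{Y_{n'}}$. After
blocking $(E_n)$ we therefore have:
\begin{equation}\label{cut}
\begin{gathered}
\text{for all $n\in\N$ and $y\in Y$ there is $y'\in Y$ with}\\
P_ny'=P_ny,\qquad P_{n+1}y'=y',\qquad\|y'\|\le2\|y\|.
\end{gathered}
\end{equation}
By the upper estimate, $L=(\oplus E_n)_p$ is contained in $Z$. Let $|\cdot|$ be
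the norm of $L$, multiplied by a constant so large that $\|v\|\le\delta|v|$ for
$v\in L$.

\smallskip\noindent\emph{Step 2: the space $Y+L$.}
Give $W_0=Y+L\subset Z$ the norm
$$\|w\|_0^p=\inf\{\|y\|^p+|v|^p:w=y+v,\ y\in Y,\ v\in L\}.$$
Then $W_0$ is a quotient of $Y\oplus_pL$. We have $\|w\|\le(1+\delta)\|w\|_0$ on
$W_0$ and $\|y\|_0\le\|y\|$ on $Y$. The space $Z_0$ is dense in $W_0$. With $y'$ as
in \eqref{cut},
$$P_ny=y'-(P_{n+1}-P_n)y',$$
and the last term lies in the single space $E_{n+1}$. So the $P_n$ are uniformly
bounded from $Y$ to $W_0$. They are contractions on $L$. Hence $(E_n)$ is an FDD
of $W_0$.

We shall use the following observation.
\begin{enumerate}
\item[$(*)$] Let $(y_k)\subset Y$ and $(v_k)\subset L$ be bounded, and let
$y_k+v_k\to w\in W_0$ coordinatewise. Then along a subsequence $v_k\to v$ weakly
in $L$ and $y_k\to y$ weakly in $Y$, where $w=y+v$.
\end{enumerate}
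Indeed, $L$ is reflexive, so we may assume that $v_k\to v$ weakly. Then
$y_k\to w-v$ coordinatewise, and hence weakly in $Z$, because $(E_n)$ is shrinking
in $Z$. Thus $w-v\in Y$. In particular, $(*)$ with $w=0$ shows that $(E_n)$ is
shrinking in $W_0$.

\smallskip\noindent\emph{Step 3: gauges on $W_0$.}
Put $B'=(1+\delta)B$ and
$$\tilde\phi(w)=\inf_{w=y+v}\big(\phi(y)+|v|^p\big),\qquad
\tilde\psi(w)=\inf_{w=y+v}\big(\psi(y)+|v|^p\big).$$
These functions satisfy \eqref{size} for the norm $\|\cdot\|_0$. Nearly optimal
decompositions of bounded vectors are bounded, so $\tilde\phi$ and $\tilde\psi$
are Lipschitz on bounded sets. Let $w\in W_0$, and let $(z_k)\subset W_0$ be
coordinatewise null with $\|z_k\|_0\to t$. We claim that
\begin{equation}\label{tilde}
\liminf_k\tilde\phi(w+z_k)\ge\tilde\phi(w)+A^{-p}t^p,\qquad
\limsup_k\tilde\psi(w+z_k)\le\tilde\psi(w)+(B't)^p .
\end{equation}
In proving this we may pass to subsequences.

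For the first inequality, choose decompositions $w+z_k=y_k+v_k$ which are optimal
for $\tilde\phi$ up to $o(1)$, and take $y,v$ from $(*)$. By \eqref{step} and
\eqref{mp},
$$\tilde\phi(w+z_k)\ge\phi(y)+|v|^p+A^{-p}\|y_k-y\|^p+|v_k-v|^p-o(1).$$
Since $w=y+v$ and $z_k=(y_k-y)+(v_k-v)$, the inequality follows.

For the second, write $z_k=y_k+v_k$ with $\|y_k\|^p+|v_k|^p\to t^p$. By $(*)$ we
may assume that $v_k\to v'$ weakly in $L$ and $y_k\to-v'$ weakly in $Y$. Here
$\|v'\|\le\delta|v'|\le\delta t$. So $y_k'=y_k+v'$ and $v_k'=v_k-v'$ are weakly
null and have sum $z_k$. Also $|v_k'|\le|v_k|+o(1)$ by \eqref{mp}, and therefore
$$\|y_k'\|^p+|v_k'|^p\le(1+\delta)^pt^p+o(1).$$
For any decomposition $w=y+v$, \eqref{step} and \eqref{mp} now give
$$\tilde\psi(w+z_k)\le\psi(y+y_k')+|v+v_k'|^p\le\psi(y)+|v|^p+(B't)^p+o(1).$$
This proves \eqref{tilde}.

\smallskip\noindent\emph{Step 4: blocking.}
Fix positive numbers $\eta_j$ with small sum $\eta<1$, and let $R^p=(B')^p+1$. By
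\eqref{tilde}, continuity and compactness, we can choose $0=m_0<m_1<\cdots$ with
the following property. The inequalities \eqref{step} hold for
$\tilde\phi,\tilde\psi,A,B'$ and $\|\cdot\|_0$, with error $\eta_j$, whenever
$$x=P_{m_{j-1}}x,\qquad\|x\|_0\le R,\qquad P_{m_j}y=0,\qquad\|y\|_0\le1 .$$
Let $G_j=\oplus_{m_{j-1}<n\le m_j}E_n$. Let $(z_i)$ be a normalized skipped block
sequence of $(G_j)$ in $W_0$, and let $a$ be finitely supported with $\|a\|_p=1$.
By induction, \eqref{tele} shows that all partial sums of $\sum a_iz_i$ have norm
at most $R$, and that
$$A^{-p}-\eta\le\Big\|\sum a_iz_i\Big\|_0^p\le(B')^p+\eta .$$

Finally we glue $X$ to $W_0$ along $Y$. Let $W$ be the quotient of $X\oplus W_0$,
normed by $\|x\|+(1+\delta)\|w\|_0$, by the subspace $\{(y,-y):y\in Y\}$. Since
$\|y\|_0\le\|y\|\le(1+\delta)\|y\|_0$ on $Y$, the space $W$ contains $X$
isometrically, and its norm on $W_0$ lies between $\|\cdot\|_0$ and
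$(1+\delta)\|\cdot\|_0$. Adding to $G_1$ a complement of $Y$ in $X$ gives a
shrinking FDD of $W$. Its skipped blocks lie in $W_0$, so they have the required
property if $\delta$ and $\eta$ are small. The space $W/X$ is isomorphic to
$W_0/Y$, which is a quotient of $L$ and hence reflexive.
\end{proof}

The separable reflexive spaces with $\tau_p(X)<\infty$ all embed into one space of
the same kind, namely the $\ell_p$-sum of a dense sequence of finite dimensional
spaces. We do not know whether this extends to the spaces of
Theorem~\ref{nonrefl}.

\begin{prob}
Is there a space $U$ with separable dual and $\tau_p(U)<\infty$ which contains an
isomorph of every space $X$ with separable dual and $\tau_p(X)<\infty$?
\end{prob}

\end{document}
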